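\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\fb}{\mathrm{fb}}
\newcommand{\cs}{\mathrm{cs}}

\begin{document}

\title{\bf The Many-User Poisson Multiple-Access Channel with Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the continuous-time Poisson multiple-access channel with peak power $A$, dark current $\lambda$, and noiseless feedback. Without feedback its throughput is known to stay bounded as the number of users grows. We prove that this remains true with feedback, and that for $\lambda\ge0.716A$ the many-user limit is exactly $A/2$, with or without feedback. The limit comes from a two-sided estimate of the whole capacity region, valid for any number of users and unequal peaks: feedback is worth no more than a reduction of the dark current by $1.05A$. For $\lambda<A/6$, on the other hand, feedback strictly increases the many-user limit. Finally we show that for two users with equal peaks the cut-set bound on the throughput is never attained, in contrast with the Gaussian channel.
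\end{abstract}

\noindent{\it AMS Mathematics subject classification:} 94A24, 94A40; 60G55, 60G35.

\section{Introduction}

This paper deals with the following model of optical communication. There are $K$ transmitters and one photodetector, whose output is a counting process $Y$ with intensity
\begin{equation}\label{model}
\Lambda_t=\lambda+\sum_{i=1}^K X_i(t),\qquad X_i(t)=x_i(t,M_i,Y_{[0,t)})\in[0,A_i].
\end{equation}
Here $M_1,\dots,M_K$ are independent messages, which the receiver has to recover from $Y$. The constant $\lambda\ge0$ is the {\it dark current}, $A_i>0$ is the {\it peak power} of user $i$, and we write $A=\max_iA_i$. For $K=1$ this is the channel of Kabanov \cite{Kab} and Davis \cite{Dav}, whose capacity is not changed by feedback. If the encoders $x_i$ ignore their last argument, it is the multiple-access channel of Lapidoth and Shamai \cite{LS}; see \cite{ALLS} for unequal peaks. Our subject is the {\it closed-loop} case with $K\ge2$. The messages are then dependent given the past of $Y$, and the users can exploit this dependence to cooperate, as was discovered for discrete channels in \cite{GW,CL}.

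Our main motivation is the behavior of large systems. Let all peaks equal $A$, and let $C_K(\lambda)$ and $C_K^\fb(\lambda)$ be the maximal throughputs (sum capacities) without and with feedback. Lapidoth and Shamai proved that $C_K(\lambda)$ is bounded in $K$; for $\lambda=0$ its limit is about $0.58A$ nats per unit time. This reflects the independence of the inputs, since fully cooperating users would reach $KA/e$. One is thus led to ask how much of the difference feedback can recover:
\begin{center}
{\it Is $C_K^\fb(\lambda)$ bounded in $K$, and if so, what is its limit?}
\end{center}
For the Gaussian channel the effect of feedback is well understood. The two-user region coincides with the cut-set bound \cite{Oz}, the symmetric $K$-user sum capacity is known \cite{SGK}, and the gain is at most a constant factor \cite{Th,Kr}. These results rest on Gaussian extremality, which has no direct counterpart for (\ref{model}). For the Poisson channel with feedback, the closest work we know is by Bross and Lapidoth \cite{BL} and by Venkataramanan and Pradhan \cite{VP}, who evaluate inner bounds for two users. As far as we are aware the question above has remained open, and no converse stronger than the cut-set bound has been given for this channel.

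Our first aim is to answer the question. We prove that $C^\fb_K(\lambda)\le 5A/4$ for all $K$ and $\lambda$. Moreover, if $\kappa=0.7158\ldots$ is the positive root of
\begin{equation}\label{kappa}
(1+\kappa)\log(1+1/\kappa)=3/2,
\end{equation}
then
\[
\lim_{K\to\infty}C_K^\fb(\lambda)=\lim_{K\to\infty}C_K(\lambda)=A/2\qquad\text{for all }\lambda\ge\kappa A .
\]
We obtain this from a non-asymptotic statement: for any $K$ and any peaks, the feedback capacity region at dark current $\lambda+1.05A$ is contained in the capacity region without feedback at dark current $\lambda$. The converse parts use the reference probability method of \cite{Kab,Dav}, which bounds each cut by the error of a predictor of the intensity. The new point is that the predictors can be chosen so that their combined error is controlled for {\it every} value of the input vector. Correlation between the inputs then plays no role.

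Our second aim is to mark the limits of this picture. We show that for $\lambda<A/6$ feedback strictly increases the many-user limit, by a scheme in which a single user listens to the feedback. Thus some lower bound on the dark current is necessary above. We also prove that for two users with equal peaks the throughput is strictly below the cut-set bound. We do not determine the value of $\lim_KC_K^\fb(\lambda)$ for $\lambda<\kappa A$, nor the exact region for finite $K\ge2$.

Section 2 sets up the model and the two basic coding lemmas. Section 3 estimates the capacity region and identifies the many-user limit, and Section 4 proves boundedness for every dark current. The gain at low dark current is established in Section 5. Section 6 treats the two-user cut-set bound.

\section{Preliminaries}

Logarithms are natural. For $x,y\ge0$ put
\[
\phi(x)=x\log x,\qquad D(x\|y)=x\log(x/y)-x+y,
\]
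with $\phi(0)=0$, $D(0\|y)=y$, and $D(x\|0)=\infty$ for $x>0$. The function $D$ is nonnegative, jointly convex and positively homogeneous, hence subadditive. In particular,
\begin{equation}\label{subadd}
D(x+c\|y+c)\le D(x\|y),\qquad D(x\|y+c)\le D(x\|y)+c,\qquad c\ge0 .
\end{equation}
For $y>0$ we have the integral formula
\begin{equation}\label{integral}
D(x\|y)=d^2\int_0^1\frac{t\,dt}{x-td},\qquad d=x-y .
\end{equation}
For a square integrable $Z\ge0$ let $\Ent(Z)=\E\phi(Z)-\phi(\E Z)$. For any $\sigma$-field $\mathcal H$,
\begin{equation}\label{pyth}
\E D\big(Z\,\|\,\E[Z|\mathcal H]\big)=\E\phi(Z)-\E\phi(\E[Z|\mathcal H]).
\end{equation}
If $Z$ is not constant, then $z\mapsto\Ent(z+Z)$ is strictly convex on $[0,\infty)$, because it is continuous and for $z>0$
\begin{equation}\label{convex}
\frac{d^2}{dz^2}\Ent(z+Z)=\E\frac1{z+Z}-\frac1{z+\E Z}=\frac1{(z+\E Z)^2}\,\E\frac{(Z-\E Z)^2}{z+Z}.
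\end{equation}

We now construct the channel. Since Section 6 needs arrivals of two types, we allow any finite number of types. Under a {\it reference probability} $\bQ$, let $M_1,\dots,M_K$ be independent and uniform on finite sets $\mathcal M_i$, and let $\bY=(Y^b)_b$ be a finite family of independent unit Poisson processes, independent of $M=(M_1,\dots,M_K)$. For bounded, nonnegative, predictable functionals $\nu_b$ of $(M,\bY)$, set
\begin{equation}\label{L}
L^\nu_t=\prod_b\Big[\exp\Big\{\int_0^t(1-\nu_b(s))\,ds\Big\}\prod_{s\le t:\ \Delta Y^b_s=1}\nu_b(s)\Big].
\end{equation}
Then $L^\nu$ is a $\bQ$-martingale with $L^\nu_0=1$. Under $d\bP=L_T^\nu\,d\bQ$ the law of $M$ is unchanged and $Y^b$ has intensity $\nu_b$ on $[0,T]$ (see \cite[Ch.~VI]{Bre}). The channel (\ref{model}) is the case of one type, with $\nu=\Lambda$.

\begin{defn}
A {\it feedback code} of duration $T$ consists of the sets $\mathcal M_i$, predictable encoders $x_i$ as in (\ref{model}), and an estimate of $M$ that is a function of $Y_{[0,T]}$. A vector $R\in[0,\infty)^K$ is {\it achievable} if there are codes with $T\to\infty$, $\liminf T^{-1}\log|\mathcal M_i|\ge R_i$ for each $i$, and error probability $P_e\to0$. The closure of the set of achievable vectors is denoted by $\cC^\fb(\lambda)$. Restricting to encoders that do not depend on $Y$ gives $\cC(\lambda)$.
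\end{defn}

Both regions are convex, by time sharing. When all peaks are equal, $C^\fb_K(\lambda)$ and $C_K(\lambda)$ are the maxima of $\sum_iR_i$ over these regions. They are nondecreasing in $K$, as a user may stay silent. Multiplying $\lambda$ and all peaks by a constant multiplies all rates by that constant, so in proofs we may take $A=1$.

For $J\subset\{1,\dots,K\}$ write $M_J=(M_i)_{i\in J}$. Fano's inequality and the independence of the messages give
\begin{equation}\label{fano}
(1-P_e)\sum_{i\in J}\log|\mathcal M_i|\le I(M_J;Y|M_{J^c})+\log2 .
\end{equation}
The right side is estimated by the following version of the argument of \cite{Kab,Dav}.

\begin{lem}\label{converse}
Let $\psi_b$ be bounded, nonnegative, predictable functionals of $(M_{J^c},\bY)$. Then, under $\bP$,
\[
I(M_J;\bY|M_{J^c})\le\E\int_0^T\sum_bD\big(\nu_b(t)\,\|\,\psi_b(t)\big)\,dt .
\]
\end{lem}

\begin{proof}
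By the second inequality in (\ref{subadd}) we may assume that the $\psi_b$ are bounded away from zero. With respect to the $\bQ$-law of $\bY$, the conditional density of $\bY$ given $M$ is $L_T^\nu$, and that given $M_{J^c}$ is $\bar L=\E^{\bQ}[L^\nu_T|M_{J^c},\bY]$. For each value of $M_{J^c}$, the function $L^\psi_T$ is also a probability density. Hence $\E\log(\bar L/L^\psi_T)\ge0$, and
\[
I(M_J;\bY|M_{J^c})=\E\log\frac{L^\nu_T}{\bar L}\le\E\log\frac{L^\nu_T}{L^\psi_T}
=\sum_b\E\Big[\int_0^T\log\frac{\nu_b}{\psi_b}\,dY^b-\int_0^T(\nu_b-\psi_b)\,dt\Big].
\]
Since $\nu_b\log(\nu_b/\psi_b)$ is bounded, we may replace $dY^b$ by $\nu_b\,dt$ under the expectation.
\end{proof}

For achievability we use Wyner's discretization \cite{Wy}. Let $X_1,\dots,X_K$ be independent and finitely valued, and let $\Lambda=\lambda+\sum_iX_i$. For disjoint sets of users $J$ and $S$ put
\[
\cI(J|S)=\E\phi(\E[\Lambda|X_{J\cup S}])-\E\phi(\E[\Lambda|X_S]).
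\]
Divide time into slots of length $\delta$. Give each user an independent random codebook, with codewords constant on slots and entries i.i.d.\ with the law of $X_i$.

\begin{lem}\label{direct}
Let $J_0$ and $S$ be disjoint, and suppose that
\[
\sum_{i\in J}R_i<\cI\big(J\,|\,S\cup(J_0\setminus J)\big)\qquad\text{for all nonempty }J\subset J_0 .
\]
Then for all small $\delta$, a decoder that knows $Y$ and the transmitted codewords of the users in $S$ can recover $M_{J_0}$, with error probability (averaged over codebooks) tending to zero as $T\to\infty$. If the users in $J_0$ have the same input law and the same rate, the condition for $J=J_0$ suffices.
\end{lem}

\begin{proof}
Let $O$ indicate whether a slot contains an arrival, so that $\bP(O=1|X)=1-e^{-\delta\Lambda}$. This is a discrete memoryless channel. For any set $S$ of users,
\[
H(O|X_S)=\delta\big(1+\log(1/\delta)\big)\E\Lambda-\delta\,\E\phi(\E[\Lambda|X_S])+o(\delta),
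\]
whence $\delta^{-1}I(X_J;O|X_S)\to\cI(J|S)$. The first claim is now the direct part of the multiple-access coding theorem \cite[Ch.~4]{EK}, with $X_S$ as part of the output and the users outside $J_0\cup S$ as part of the noise. For independent inputs the map $J\mapsto\cI(J|S\cup(J_0\setminus J))$ is submodular and vanishes at $\emptyset$. In the symmetric case it is therefore a concave function of $|J|$, and is at least $|J|/|J_0|$ times its value at $J_0$.
\end{proof}

\section{The Capacity Region and the Many-User Limit}

In this section we place both capacity regions between two members of one explicit family. For $\mu\ge0$, let $\cG(\mu)$ be the closed convex hull of the set of all $R\in[0,\infty)^K$ such that, for some $p\in(0,1)^K$,
\begin{equation}\label{box}
R_i\le\frac{A_i^2\,p_i(1-p_i)}{2\big(\mu+\sum_jA_jp_j\big)},\qquad 1\le i\le K .
\end{equation}
These sets decrease as $\mu$ increases. The constant $\kappa$ enters through the identity
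\begin{equation}\label{kappa2}
2\int_0^1\frac{t\,dt}{1+\kappa-t}=1,
\end{equation}
which is equivalent to (\ref{kappa}). The left side decreases strictly from $\infty$ to $0$ as $\kappa$ runs over $(0,\infty)$, so the root is unique.

\begin{lem}\label{key}
If $x,y\ge\kappa A$ and $x-y\le A$, then $2(x-\kappa A)\,D(x\|y)\le(x-y)^2$.
\end{lem}

\begin{proof}
Take $A=1$ and $d=x-y$. If $d\le0$, then (\ref{integral}) gives $D(x\|y)\le d^2/(2x)$, which suffices. Suppose $0<d\le1$, and put $z=x-\kappa$ and $u=d/z$. Since $y\ge\kappa$ we have $0<u\le1$, and since $d\le1$ we have $\kappa/z\ge\kappa u$. By (\ref{integral}),
\[
\frac{2z\,D(x\|y)}{d^2}=2\int_0^1\frac{t\,dt}{1+\kappa/z-tu}\le2\int_0^1\frac{t\,dt}{1+u(\kappa-t)} .
\]
The last expression is convex in $u\in[0,1]$. It equals $1$ at $u=0$ and, by (\ref{kappa2}), at $u=1$. Hence it is at most $1$.
\end{proof}

\begin{thm}\label{region}
For every $K$ and all peaks $A_1,\dots,A_K$ we have
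\[
\cG(\lambda+A/3)\subset\cC(\lambda)\quad\text{if }\lambda\ge0,\qquad\qquad
\cC^\fb(\lambda)\subset\cG(\lambda-\kappa A)\quad\text{if }\lambda\ge\kappa A .
\]
Consequently $\cC^\fb(\lambda+1.05A)\subset\cC(\lambda)$ for every $\lambda\ge0$.
\end{thm}

\begin{proof}
{\it Step 1 (The inner bound).} Fix $p\in(0,1)^K$, and let the $X_i\in\{0,A_i\}$ be independent with $\bP(X_i=A_i)=p_i$. For nonempty $J$ put
\[
\bar\Lambda=\E[\Lambda|X_{J^c}],\qquad\xi=\Lambda-\bar\Lambda,\qquad v=\E\xi^2=\sum_{i\in J}A_i^2p_i(1-p_i).
\]
Then $\xi$ is independent of $\bar\Lambda$, and $\E\xi^3=\sum_{i\in J}A_i^3p_i(1-p_i)(1-2p_i)\le Av$. Jensen's inequality for the measure $2t\,dt$ in (\ref{integral}) gives $D(\Lambda\|\bar\Lambda)\ge\xi^2/(2(\bar\Lambda+\xi/3))$. By (\ref{pyth}) and the Cauchy--Schwarz inequality,
\[
\cI(J|J^c)\ge\E\frac{\xi^2}{2(\bar\Lambda+\xi/3)}\ge\frac{v^2}{2\,\E[\xi^2(\bar\Lambda+\xi/3)]}\ge\frac{v}{2(\E\Lambda+A/3)} .
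\]
The last quantity is the sum over $i\in J$ of the right sides of (\ref{box}), with $\mu=\lambda+A/3$. Lemma \ref{direct} and time sharing give the first inclusion.

\smallskip
{\it Step 2 (Choice of the predictors).} Let $\mu=\lambda-\kappa A\ge0$. Fix weights $w_i\ge0$, and let $h$ be the maximum of $\sum_iw_iR_i$ over $\cG(\mu)$. This set is closed, convex and stable under decreasing coordinates, so it suffices to show that $\sum_iw_iR_i\le h$ on $\cC^\fb(\lambda)$. By the definition of $h$ and continuity,
\begin{equation}\label{dual}
\sum_i\big[w_iA_i^2p_i(1-p_i)-2hA_ip_i\big]\le2h\mu\qquad\text{for all }p\in[0,1]^K .
\end{equation}
Put $q_i=\big(\frac12-\frac h{w_iA_i}\big)^+$ if $w_i>0$, and $q_i=0$ otherwise. At $p=q$ the $i$-th bracket in (\ref{dual}) equals $w_iA_i^2q_i^2$. Thus
\begin{equation}\label{q}
\sum_iw_iA_i^2q_i^2\le2h\mu,\qquad w_iA_i(1-2q_i)\le2h .
\end{equation}
Using $x_i^2\le A_ix_i$, we obtain for every $x\in\prod_i[0,A_i]$
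\begin{equation}\label{pointwise}
\sum_iw_i(x_i-A_iq_i)^2\le\sum_iw_i\big[A_i(1-2q_i)x_i+A_i^2q_i^2\big]\le2h\Big(\mu+\sum_ix_i\Big).
\end{equation}

\smallskip
{\it Step 3 (The outer bound).} Given a feedback code, let
\[
\psi_i(t)=\lambda+A_iq_i+\sum_{j\ne i}X_j(t).
\]
This is a predictable functional of $Y$ and the messages other than $M_i$. We have $\Lambda_t,\psi_i(t)\ge\kappa A$ and $\Lambda_t-\psi_i(t)=X_i(t)-A_iq_i\le A$. Also $\Lambda_t-\kappa A=\mu+\sum_iX_i(t)$. Lemma \ref{key} and (\ref{pointwise}) therefore yield
\begin{equation}\label{sumD}
\sum_iw_i\,D\big(\Lambda_t\,\|\,\psi_i(t)\big)\le h
\end{equation}
whenever $\mu+\sum_iX_i(t)>0$. In the remaining case $\mu=0$ and all $X_i(t)=0$. Then $w_iq_i=0$ by (\ref{q}), so the left side of (\ref{sumD}) vanishes. Apply (\ref{fano}) and Lemma \ref{converse} with $J=\{i\}$, multiply by $w_i$, and sum over $i$. This gives $\sum_iw_iR_i\le h$ for every achievable $R$.

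The last assertion follows from the two inclusions, since $\kappa+1/3<1.05$.
\end{proof}

To evaluate the bounds for equal peaks, define for $\ell\ge0$
\[
G(\ell)=\sup_{0<p<1}\frac{p(1-p)}{2(\ell+p)}=\tfrac12\big(\sqrt{1+\ell}-\sqrt\ell\,\big)^2 .
\]

\begin{cor}\label{limit}
Let all peaks equal $A$, and let $\lambda\ge\kappa A$. Then for every $K$,
\begin{equation}\label{sandwich}
A\,G\Big(\frac{\lambda+A/3}{KA}\Big)\le C_K(\lambda)\le C_K^\fb(\lambda)\le A\,G\Big(\frac{\lambda-\kappa A}{KA}\Big)\le\frac A2 .
\end{equation}
In particular $C_K(\lambda)$ and $C_K^\fb(\lambda)$ both converge to $A/2$. Moreover, with $d=1.05/K$,
\[
C_K^\fb(\lambda)\le\big(\sqrt{1+d}+\sqrt d\,\big)^2\,C_K(\lambda),
\]
so the relative gain from feedback is $O(K^{-1/2})$, uniformly in $\lambda\ge\kappa A$.
\end{cor}

\begin{proof}
Replacing each $p_i$ by the average of the $p_j$ preserves the denominator in (\ref{box}) and does not decrease the sum of the numerators. The maximum of $\sum_iR_i$ over $\cG(\mu)$ is therefore $A\,G(\mu/(KA))$, and (\ref{sandwich}) follows. For the ratio, note that $G(\ell)=\frac12\exp(-2\operatorname{arsinh}\sqrt\ell)$, and that $\ell\mapsto\operatorname{arsinh}\sqrt\ell$ is increasing, concave and zero at $0$, hence subadditive.
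\end{proof}

\begin{rem}
1) For arbitrary peaks, (\ref{box}) implies $\sum_iR_i/A_i\le1/2$. Suppose the users form finitely many classes with peaks $a_1,\dots,a_n$, that the size of every class tends to infinity, and that $\lambda\ge\kappa\max_ja_j$. By Theorem \ref{region}, Corollary \ref{limit} and time sharing, the region of class throughputs $(\rho_1,\dots,\rho_n)$ converges to the simplex $\{\rho\ge0:\sum_j\rho_j/a_j\le1/2\}$, with or without feedback.

2) Suppose the transmitters cannot be switched off completely, so that $X_i\in[a,b]$ with $0<a<b$. This is the channel with peak $b-a$ and dark current $\lambda+Ka$. For {\it every} $\lambda\ge0$, (\ref{sandwich}) then applies once $K$ is large, and both throughputs converge to $\frac12(\sqrt b-\sqrt a)^2$.
\end{rem}

\section{Boundedness of the Throughput}

When the dark current is small, the cuts $J=\{i\}$ are no longer adequate. For $\lambda=0$ and independent on--off inputs with duty cycle $1/K$, the sum of the quantities $\cI(\{i\}|\{i\}^c)$ is of order $A\log K$. We use instead a random cut containing about a third of the users. This leads to the problem of estimating the number of active users from a binomial sample, under the loss $D$. It is a relative of the estimation problem of Krichevskiy \cite{Kri} and of Braess and Sauer \cite{BS}, and, as in \cite{BS}, we correct the estimator at the boundary.

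Let $H_n=\sum_{k=1}^n1/k$, with $H_0=0$, and let $\gamma$ be Euler's constant. Define
\[
\Psi(0)=\tfrac5{12},\qquad\Psi(n)=\tfrac32\,e^{H_n-\gamma}\quad(n\ge1).
\]

\begin{lem}\label{estimator}
Let $s\ge0$ be an integer and let $N$ be binomial with parameters $(s,2/3)$. Then $f(s):=\E D(s\|\Psi(N))\le5/12$.
\end{lem}

\begin{proof}
Clearly $f(0)=5/12$. For $s\ge1$ we estimate the terms of
\[
f(s)=s\log s-s+\E\Psi(N)-s\,\E\log\Psi(N).
\]
We use the classical inequalities (see \cite{DeT} for the first)
\[
H_n-\gamma<\log\big(n+\tfrac12\big)+\frac1{24n^2},\qquad H_n-\gamma>\log n+\frac1{2n}-\frac1{12n^2},\qquad n\ge1 .
\]
The first gives $e^{H_n-\gamma}\le n+0.5263$ for $n\ge2$. The same bound holds for $n=1$, since $e^{1-\gamma}=1.5262\ldots$. Hence $\Psi(n)\le\frac32n+0.7895$ for $n\ge1$, while $\Psi(0)\le0.7895-0.372$. As $\bP(N=0)=3^{-s}$,
\[
\E\Psi(N)\le s+0.7895-0.372\cdot3^{-s}.
\]
Next, from $H_n=\int_0^1(1-u^n)(1-u)^{-1}du$ and $\E u^N=((1+2u)/3)^s$ we get
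\[
\E H_N=\int_{1/3}^1\frac{1-v^s}{1-v}\,dv=\sum_{k=1}^s\frac{1-3^{-k}}k=H_s-\log\tfrac32+\sum_{k>s}\frac{3^{-k}}k .
\]
The definition of $\Psi(0)$ lowers $\log\Psi(0)$ from $\log\frac32-\gamma$ by $\log\frac{18}5-\gamma<0.704$. Therefore
\[
\E\log\Psi(N)\ge H_s-\gamma+3^{-s}\Big(\frac1{3(s+1)}+\frac1{9(s+2)}-0.704\Big).
\]
Combining these estimates with the lower bound for $H_s-\gamma$, we find
\[
f(s)\le0.2895+\frac1{12s}+3^{-s}\Big(0.704\,s-0.372-\frac s{3(s+1)}-\frac s{9(s+2)}\Big).
\]
The right side is less than $0.4157$ for $s=1$ and less than $0.4155$ for $s=2$. For $s\ge3$ it is at most $0.2895+1/36+0.704/9<0.4$. All three values are below $5/12$.
\end{proof}

\begin{thm}\label{bounded}
For every $K$, all peaks, and every $\lambda\ge0$, each $R\in\cC^\fb(\lambda)$ satisfies $\sum_iR_i\le5A/4$.
\end{thm}

\begin{proof}
Take $A=1$. For $x\in[0,1]^K$, let $\E_x$ denote expectation with respect to independent Bernoulli variables $B_i$ with means $x_i$. For a set $J$ of users put
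\[
\psi_J(x)=\lambda+\E_x\Psi\Big(\sum_{i\notin J}B_i\Big),
\]
which depends only on $x_{J^c}$. By the joint convexity of $D$ and by (\ref{subadd}),
\[
D\Big(\lambda+\sum_ix_i\,\Big\|\,\psi_J(x)\Big)\le\E_xD\Big(\sum_iB_i\,\Big\|\,\Psi\Big(\sum_{i\notin J}B_i\Big)\Big).
\]
Now let $J$ contain each user independently with probability $1/3$. Given $B$ with $\sum_iB_i=s$, the sum $\sum_{i\notin J}B_i$ is binomial with parameters $(s,2/3)$. By Lemma \ref{estimator}, the average over $J$ of the left side is at most $5/12$, for every $x$.

Given a feedback code, apply (\ref{fano}) and Lemma \ref{converse} to each $J$, with the predictor $\psi_J(X(t))$, and average over $J$. We obtain $\frac13\sum_iR_i\le\frac5{12}$.
\end{proof}

\section{The Feedback Gain at Low Dark Current}

In this section all peaks equal $A=1$. By Theorem \ref{bounded}, the increasing limits
\[
C_\infty(\lambda)=\lim_KC_K(\lambda),\qquad C^\fb_\infty(\lambda)=\lim_KC^\fb_K(\lambda)
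\]
are finite. We first describe $C_\infty$ (compare \cite{LS}). Throughout, $\Pi_m$ denotes a Poisson variable with mean $m$, and $F(m)=\Ent(\lambda+\Pi_m)$.

\begin{lem}\label{nofb}
We have $C_\infty(\lambda)=\sup_{m>0}F(m)$. If $C_\infty(\lambda)>1/2$, the supremum is attained. This is the case for all $\lambda<1/6$.
\end{lem}

\begin{proof}
Without feedback the inputs $X_i(t)$ are independent. Lemma \ref{converse}, with all users in $J$ and $\psi(t)=\E\Lambda_t$, gives $I(M;Y)\le\int_0^T\Ent(\Lambda_t)\,dt$. A variable with values in $[0,1]$ is dominated in the convex order by the Bernoulli variable with the same mean, and the latter by the Poisson variable. This order is preserved by independent sums, so $\Ent(\Lambda_t)\le\sup_mF(m)$. Conversely, by Lemma \ref{direct}, on--off inputs with duty cycle $m/K$ achieve the throughput $\Ent(\lambda+\mathrm{Bin}(K,m/K))$, which tends to $F(m)$.

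Taylor's formula gives, for $u\ge-1$,
\[
\frac{u^2}2-\frac{u^3}6+\frac{u^4}{12}-\frac{u^5}{20}\le D(1+u\|1)\le\frac{u^2}2-\frac{u^3}6+\frac{u^4}3 .
\]
We have $F(m)=(\lambda+m)\,\E D(1+u\|1)$ with $u=(\Pi_m-m)/(\lambda+m)$. The central moments of $\Pi_m$ of orders $2$ to $5$ are $m$, $m$, $3m^2+m$ and $10m^2+m$. Hence, as $m\to\infty$,
\[
\frac12+\frac{1-6\lambda}{12m}+O(m^{-2})\le F(m)\le\frac12+O(m^{-1}).
\]
Since $F$ is continuous and $F(0)=0$, the remaining claims follow.
\end{proof}

We now show that feedback improves on $C_\infty(\lambda)$ whenever this limit exceeds $1/2$. The scheme has two phases, in the spirit of \cite{GW,CL}. The difficulty is that any user with a non-vanishing duty cycle $p$ moves the total input away from the optimal Poisson law. We introduce exactly one such user. The resulting loss is of order $p^2$, whereas what this user learns beyond the receiver about all the others is of order $p$.

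\begin{thm}\label{gain}
If $C_\infty(\lambda)>1/2$, and in particular if $\lambda<1/6$, then $C^\fb_\infty(\lambda)>C_\infty(\lambda)$.
\end{thm}

\begin{proof}
Let $m>0$ satisfy $F(m)=C:=C_\infty(\lambda)$. Fix $p,\varepsilon\in(0,\frac12\min\{1,m\})$ and an integer $n>m$. We use $2n+1$ users: a {\it hub}, a first group of $n$ users, and a second group of $n$ users.

\smallskip
{\it Step 1 (The scheme).} Let $X_0$ and $\xi$ be Bernoulli with means $p$ and $\varepsilon$. Let $B$ and $B'$ be binomial with $n$ trials and means $m-p$ and $m-2\varepsilon$. All four variables are independent. Put
\begin{align*}
a&=(1-p)\Ent(\lambda+B)+p\Ent(\lambda+1+B), & \sigma&=\Ent(\lambda+X_0+B),\\
b&=\Ent(\lambda+p+B), & c&=\sigma-b,\\
\sigma'&=\Ent(\lambda+2\xi+B'), & b'&=\Ent(\lambda+2\varepsilon+B'),
\end{align*}
and $c'=\sigma'-b'$, $\vartheta=(a-b)/c'$. Here $c,c'>0$, and $a>b$ by (\ref{convex}). If the hub sends $X_0$ and the first group sends $B$ in total, then in the notation of Section 2
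\[
a=\cI(\text{group}\,|\,\text{hub}),\qquad b=\cI(\text{group}\,|\,\emptyset),\qquad c=\cI(\text{hub}\,|\,\text{group}).
\]
The numbers $b'$ and $c'$ have the analogous meaning for the inputs $B'$ and $2\xi$. Fix $\eta\in(0,1)$, and use the random codebooks of Lemma \ref{direct}.

Phase I has duration $T$. User $j$ of the first group has a message $(V_j,W_j)$, whose parts carry $(1-\eta)bT/n$ and $(1-\eta)(a-b)T/n$ nats. It sends this pair with duty cycle $(m-p)/n$. The hub sends a message of $(1-\eta)cT$ nats with duty cycle $p$, and the second group is silent. At the end of the phase the hub knows $Y$ and its own codeword. The total rate of the group is $(1-\eta)a<a$, so by Lemma \ref{direct} the hub can decode all the pairs $(V_j,W_j)$.

Phase II consists of $n$ intervals, each of duration $\vartheta T/n$. In the $j$-th interval, the hub and user $j$ of the first group send the same codeword, indexed by $W_j$, with duty cycle $\varepsilon$. They act as one user with input $2\xi$ and rate $(1-\eta)(a-b)/\vartheta=(1-\eta)c'$. The rest of the first group is silent. The users of the second group send fresh messages at equal rates with sum $(1-\eta)b'$, and with duty cycle $(m-2\varepsilon)/n$.

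In each interval of Phase II the receiver decodes the second group, treating the pair as noise, and then decodes $W_j$. It then returns to Phase I. Given the $W_j$, the first group uses i.i.d.\ subcodebooks of total rate $(1-\eta)b$. The receiver decodes the $V_j$, treating the hub as noise, and finally decodes the message of the hub. There are finitely many decoding steps, and each satisfies the hypothesis of Lemma \ref{direct} when the preceding ones are correct. By the union bound the average error probability tends to zero, so good deterministic codebooks exist. Letting $\eta\to0$ we obtain
\begin{equation}\label{rate}
C^\fb_{2n+1}(\lambda)\ge\frac{a+c+\vartheta b'}{1+\vartheta}=\frac{\sigma+\vartheta\sigma'}{1+\vartheta}.
\end{equation}

\smallskip
{\it Step 2 (Choice of the parameters).} As $n\to\infty$, all the quantities above converge to those obtained with $B=\Pi_{m-p}$ and $B'=\Pi_{m-2\varepsilon}$. We keep the same letters for the limits. By (\ref{rate}), it suffices to arrange that
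\begin{equation}\label{goal}
(\sigma-C)+\vartheta(\sigma'-C)>0 .
\end{equation}
Let $\Delta\phi(z)=\phi(z+1)-\phi(z)$. For $z\ge0$ we have $0<\Delta^2\phi(z)\le2\log2<2$. Hence $\phi(z+k)\le\phi(z)+k\Delta\phi(z)+k(k-1)$ for integers $k\ge0$, and
\[
\E\phi(z+\Pi_r)\le\phi(z)+r\Delta\phi(z)+r^2,\qquad r\ge0 .
\]
On the other hand,
\[
\E\phi(z+X_0)=\phi(z)+p\Delta\phi(z),\qquad\E\phi(z+2\xi)=\phi(z)+2\varepsilon\Delta\phi(z)+\varepsilon\Delta^2\phi(z).
\]
The variables $X_0+B$, $2\xi+B'$ and $\Pi_m$ all have mean $m$. Condition on $z=\lambda+B$ or $z=\lambda+B'$, and use $\bP(B'=0)\ge e^{-m}$. This gives
\[
\sigma-C\ge-p^2,\qquad\sigma'-C\ge\varepsilon\big(e^{-m}\Delta^2\phi(\lambda)-4\varepsilon\big).
\]
Fix $\varepsilon$ so small that $\sigma'>C$. This also fixes $c'>0$.

Keeping only the event $\{B=0\}$ in (\ref{convex}), we see that for $0<z\le\lambda+1$
\[
\frac{d^2}{dz^2}\Ent(z+B)\ge k:=\frac{m^2e^{-m}}{4(\lambda+1)(\lambda+1+m)^2}.
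\]
Therefore $a-b\ge kp(1-p)/2$, and the left side of (\ref{goal}) is at least
\[
-p^2+\frac{k(\sigma'-C)}{2c'}\,p(1-p).
\]
This is positive for small $p$.
\end{proof}

\section{The Cut-Set Bound for Two Users}

The converses of Sections 3 and 4 are consequences of the cut-set inequalities. We finally show that those inequalities do not describe the channel exactly. Let $K=2$ and $A_1=A_2=1$. For a law $p$ of $(B_1,B_2)\in\{0,1\}^2$, put $Z=\lambda+B_1+B_2$ and
\[
r(p)=\Ent(Z),\qquad r_1(p)=\E D\big(Z\,\|\,\E[Z|B_2]\big),\qquad r_2(p)=\E D\big(Z\,\|\,\E[Z|B_1]\big).
\]
By (\ref{pyth}) these functions are continuous in $p$. The cut-set bound on the throughput is
\begin{equation}\label{cs}
C^\cs(\lambda)=\max_p\,\min\{r(p),\,r_1(p)+r_2(p)\}.
\end{equation}

\begin{lem}\label{maximizer}
At every maximizer $p$ in (\ref{cs}) we have $r_1(p)+r_2(p)=C^\cs(\lambda)$ and $r_1(p),r_2(p)>0$, and the variables $B_1,B_2$ are dependent.
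\end{lem}

\begin{proof}
Suppose that $r<r_1+r_2$ at $p$. Then $p$ is a local maximizer of the concave function $r$, hence a global one. Moving mass from $\{B_1\ne B_2\}$ to $(0,0)$ and $(1,1)$ in equal parts increases $r$ strictly. So $B_1=B_2$ a.s.\ and $r_1=r_2=0$, a contradiction. Thus $C^\cs(\lambda)=r_1+r_2\le r$ at $p$.

If $B_1,B_2$ are independent and nonconstant, and $q=\E B_2$, then (\ref{convex}) gives
\begin{equation}\label{indep}
r_1+r_2-r=(1-q)\Ent(\lambda+B_1)+q\Ent(\lambda+1+B_1)-\Ent(\lambda+q+B_1)>0 .
\end{equation}
Let $c_1$ be the maximum of $\Ent(\lambda+B)$ over Bernoulli variables $B$, attained at a mean $q_1\in(0,1)$. By (\ref{subadd}), always $r_1,r_2\le c_1$. Independent $B_1,B_2$ with means $q_1/2$ give $r=c_1+\frac14q_1^2\Delta^2\phi(\lambda)$, so $C^\cs(\lambda)>c_1$ by (\ref{indep}). Hence $r_1,r_2>0$ at a maximizer. In particular $B_1$ and $B_2$ are nonconstant there, and (\ref{indep}) rules out their independence.
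\end{proof}

The next bound is obtained by attaching to each arrival a binary mark that makes the two messages conditionally independent. Enlarging the output for this purpose is the idea of the parallel channel extension of Hekstra and Willems \cite{HW}; see also \cite{TU}. What is special here is that the likelihood couples the users only at arrival times, so one bit per arrival is enough.

\begin{prop}\label{outer}
For every feedback code of duration $T$ there are random variables $(U,B_1,B_2)$, with $B_1,B_2\in\{0,1\}$ conditionally independent given $U$, such that, with $p$ the law of $(B_1,B_2)$,
\begin{align}
T^{-1}I(M_1,M_2;Y)&\le r(p),\qquad T^{-1}I(M_2;Y|M_1)\le r_2(p),\label{o1}\\
T^{-1}I(M_1;Y|M_2)&\le r_1(p)-\frac{\E\big(\E[B_1|U]-\E[B_1|B_2]\big)^2}{2(\lambda+2)},\label{o2}\\
T^{-1}I(M_2;Y|M_1)&\le(\lambda+2)\,H(B_2|U).\label{o3}
\end{align}
\end{prop}

\begin{proof}
{\it Step 1 (The marked process).} Let $\beta_1(x)=x$ and $\beta_0(x)=1-x$. Use the construction of Section 2 with $\bY=(Y^0,Y^1)$ and
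\[
\nu_b(t)=\big(\lambda+X_1(t)+b\big)\,\beta_b\big(X_2(t)\big),\qquad b=0,1,
\]
where the encoders are applied to $Y=Y^0+Y^1$. Since $\nu_0+\nu_1=\Lambda$, averaging (\ref{L}) over the marks shows that $(M,Y)$ has its original law. If $t_k$ are the arrival times and $b_k$ their marks, then
\[
L^\nu_t=e^{(2-\lambda)t}\Big[e^{-\int_0^tX_1ds}\prod_{t_k\le t}\big(\lambda+X_1(t_k)+b_k\big)\Big]\Big[e^{-\int_0^tX_2ds}\prod_{t_k\le t}\beta_{b_k}\big(X_2(t_k)\big)\Big].
\]
The first bracket is a function of $(M_1,\bY)$ and the second of $(M_2,\bY)$. By the Bayes formula, $M_1$ and $M_2$ are conditionally independent given $\bY_{[0,t)}$. The same formula gives predictable versions of $\pi_i(t)=\E[X_i(t)|\bY_{[0,t)}]$.

Let $\tau$ be uniform on $[0,T]$ and independent of $(M,\bY)$, and put $U=(\tau,\bY_{[0,\tau)})$. Given $(M,\bY,\tau)$, let $B_1,B_2$ be independent Bernoulli variables with means $X_1(\tau),X_2(\tau)$. As $X_i(\tau)$ is a function of $(M_i,U)$, the variables $B_1,B_2$ are conditionally independent given $U$, and $\E[B_i|U]=\pi_i(\tau)$.

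\smallskip
{\it Step 2 (The estimates).} Apply Lemma \ref{converse} to the unmarked channel. For $J=\{1,2\}$ take $\psi=\E Z$. For $J=\{2\}$ take $\psi(t)=\sum_b\beta_b(X_1(t))\,\E[Z|B_1=b]$, omitting any value $b$ of probability zero. The joint convexity of $D$, used conditionally on $(M,\bY,\tau)$, gives (\ref{o1}).

For the other two bounds we replace $Y$ by $\bY$, which can only increase the mutual information. For $J=\{1\}$ take $\psi_b=(\lambda+\pi_1+b)\beta_b(X_2)$. By homogeneity and convexity of $D$,
\begin{align*}
T^{-1}I(M_1;\bY|M_2)&\le\E\sum_b\beta_b(X_2(\tau))\,D\big(\lambda+X_1(\tau)+b\,\|\,\lambda+\pi_1(\tau)+b\big)\\
&\le\E D\big(Z\,\|\,\E[Z|U,B_2]\big)=r_1(p)-\E D\big(\E[Z|U,B_2]\,\|\,\E[Z|B_2]\big).
\end{align*}
Here we used $\E[Z|U,B_2]=\lambda+\pi_1(\tau)+B_2$ and (\ref{pyth}). By (\ref{integral}), $D(x\|y)\ge(x-y)^2/(2(\lambda+2))$ for $x,y\le\lambda+2$, and (\ref{o2}) follows.

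For $J=\{2\}$ take $\psi_b=(\lambda+X_1+b)\beta_b(\pi_2)$. By homogeneity,
\[
T^{-1}I(M_2;\bY|M_1)\le(\lambda+2)\,\E\sum_bD\big(\beta_b(X_2(\tau))\,\|\,\beta_b(\pi_2(\tau))\big)=(\lambda+2)\,I(B_2;X_2(\tau)|U).
\]
This implies (\ref{o3}).
\end{proof}

\begin{thm}\label{strict}
For two users with equal peaks and every $\lambda\ge0$, we have $C_2^\fb(\lambda)<C^\cs(\lambda)$.
\end{thm}

\begin{proof}
Suppose not, and take codes with $T_n\to\infty$, vanishing error probability, and total rates whose lower limit is at least $C^\cs(\lambda)$. Let $(U^n,B_1^n,B_2^n)$ and $p_n$ be given by Proposition \ref{outer}. Passing to a subsequence, assume that $p_n\to p$. By (\ref{fano}), (\ref{o1}) and (\ref{o2}), $p$ is a maximizer in (\ref{cs}).

By Lemma \ref{maximizer}, $r_1(p)+r_2(p)=C^\cs(\lambda)$. Hence (\ref{o2}) and the second bound in (\ref{o1}) are asymptotically tight, and the subtracted term in (\ref{o2}) vanishes in the limit:
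\[
T_n^{-1}I(M_2;Y|M_1)\to r_2(p)>0,\qquad\E\big(\E[B_1^n|U^n]-\E[B_1^n|B_2^n]\big)^2\to0 .
\]
Under $p$ the binary variables $B_1,B_2$ are dependent. The two numbers $\E[B_1^n|B_2^n=0]$ and $\E[B_1^n|B_2^n=1]$ therefore have distinct limits. By choosing the one nearer to $\E[B_1^n|U^n]$, we can guess $B_2^n$ from $U^n$ with error probability tending to zero. Thus $H(B_2^n|U^n)\to0$ by Fano's inequality. Now (\ref{o3}) gives $T_n^{-1}I(M_2;Y|M_1)\to0$, a contradiction.
\end{proof}

\end{document}
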